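\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tv}{Tv}

\title{Trees and Cycles as Nerves of Partitions:\\ A Short Proof with Linear Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Loera, Hogan, Oliveros, and Yang proved that every large enough point set in general position in $\R^d$, $d\ge 2$, has a partition whose convex hulls have a prescribed tree or cycle as their nerve. We give a short proof that uses only Radon's lemma and the rotation of a line in the plane. It also improves their bounds: $(d+1)m+1$ points suffice for a tree, or a cycle of length at least four, with $m$ edges. For general trees this replaces a hypergraph Ramsey number by a linear bound.
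\end{abstract}

\maketitle

\noindent{\em Math Subject Classification:} Primary 52A35. Secondary 52C10, 05C62.

\section{Introduction}

The starting point of the subject is the following classical result.

\begin{theorem*}[Tverberg 1966 \cite{Tv}]
Any $(d+1)(n-1)+1$ or more points of $\R^d$ can be split into $n$ parts whose convex hulls share a point.
\end{theorem*}

We will need only the case $n=2$, which is \emph{Radon's lemma}: any $d+2$ or more points of $\R^d$ can be split into two nonempty parts whose convex hulls meet.

De Loera, Hogan, Oliveros, and Yang \cite{DHOY} asked which other intersection patterns can be forced. The \emph{nerve} of a partition of a finite set $S\subset\R^d$ into color classes $S_1,\dots,S_n$ is the simplicial complex whose faces are the sets $I\subseteq\{1,\dots,n\}$ with $\bigcap_{i\in I}\conv(S_i)\neq\emptyset$. A complex is \emph{partition induced on $S$} if it is isomorphic to the nerve of some partition of $S$. Graphs are regarded as complexes of dimension at most one. A set is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent.

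\begin{definition}[\cite{DHOY}]
A complex $K$ is \emph{$d$-Tverberg} if, for some $N$, it is partition induced on every finite set of at least $N$ points in general position in $\R^d$. The least such $N$ is the \emph{Tverberg number} $\Tv(K,d)$.
\end{definition}

The definition in \cite{DHOY} is worded with ``more than $N$'' points. Our upper bounds hold a fortiori under that convention.

The main theorem of \cite{DHOY} states that, for $d\geq2$, every tree $T_n$ on $n$ nodes and every cycle $C_n$ with $n\ge4$ is $d$-Tverberg, and that
\begin{equation}\label{old}
\begin{gathered}
\Tv(T_n,d)\le R_{d+1}\big((d+1)(n-1)+1\big),\qquad
\Tv(T_n,2)\le\binom{4n-4}{2n-2}+1,\\
\Tv(C_n,d)\le nd+n+4d.
\end{gathered}
\end{equation}
Here $R_k(m)$ is the two-color Ramsey number for $k$-uniform hypergraphs. The proof for trees has three stages. An Erd\H{o}s--Szekeres theorem supplies a convex polygon or a cyclic polytope, its vertices are colored, and the coloring is extended to the remaining points. Oliveros and Torres \cite{OT} used the same stages, together with word representations of graphs, to treat larger classes such as circle graphs in the plane. Frick and Jeffs \cite{FJ} used a Ramsey-type theorem of P\'or to characterize the complexes that can be forced when the parts need not cover $S$.

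We partition the whole point set directly, so we need neither a structured subset nor an extension step.

\begin{theorem}\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[(A)] Every tree $T_n$ on $n$ nodes is $d$-Tverberg, and $\Tv(T_n,d)\le(d+1)(n-1)+1$.
\item[(B)] Every cycle $C_n$ with $n\ge4$ is $d$-Tverberg, and $\Tv(C_n,d)\le(d+1)n+1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} implies all three bounds in \eqref{old}, because $m\le R_{d+1}(m)$, $3n-3\le\binom{4n-4}{2n-2}$, and $1\le4d$. The bound in (A) was proved in \cite{DHOY} for caterpillars, and the first open problem there asks whether it is the correct value for trees. We obtain it as an upper bound for every tree.

The proof gives each \emph{edge} its own block of points, in such a way that non-adjacent nodes are kept apart. This can be done in a planar projection. Radon's lemma then divides each block between the two ends of its edge. The complete argument is in Section~\ref{proofs}.

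Several ingredients come from earlier work. Projecting to a plane, sorting from left to right, and chaining Radon partitions through an already colored point all appear in the arguments of \cite{DHOY} for cycles and caterpillars. Our proof of (B) is their quadrant construction, shortened by prescribing the number of points in each quadrant. Lemma~\ref{cut} is a planar form of the uneven ham-sandwich theorem for separated sets \cite{BHJ,SZ}, and we prove it by the standard rotation argument (compare \cite{GP}). Cutting a point set into convex pieces of prescribed sizes is also a familiar way to embed rooted forests \cite{KK}. The new step is the induction in Theorem~\ref{trees}, which handles arbitrary branching by keeping the blocks at the root leftmost.

Two side facts, which are not used in the proof of Theorem~\ref{main}, are verified in the Appendix. The first shows that our bounds are optimal up to a factor of about two. The second covers the one cycle that both \eqref{old} and Theorem~\ref{main} leave out.

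\begin{lemma}\label{lower}
If a $d$-Tverberg graph $G$ has $n$ nodes, none of them isolated, then $\Tv(G,d)\ge n(\lfloor d/2\rfloor+1)$.
\end{lemma}

\begin{lemma}\label{triangle}
For $d\geq 2$ the hollow triangle $C_3$ is $d$-Tverberg, and $\Tv(C_3,d)\le6(d+2)$.
\end{lemma}

\section{A direct construction for Trees and Cycles}\label{proofs}

\subsection{Reduction to the plane}

Call a finite set $X\subset\R^2$ \emph{generic} if no three of its points are collinear and no two lie on a vertical line. An \emph{initial segment} of $X$ consists of its $k$ leftmost points, for some $k\ge0$. A vertical line strictly separates an initial segment from the rest of $X$.

\begin{definition}
A \emph{block system} for a graph $G$ on a finite point set is a partition of the set into blocks $B_e$, one for each edge $e$, such that the sets $U_v=\bigcup_{e\ni v}B_e$ satisfy
\[
\conv(U_u)\cap\conv(U_v)=\emptyset\quad\text{for all distinct non-adjacent nodes $u,v$.}
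\]
\end{definition}

\begin{lemma}\label{reduction}
Let $G$ be a connected triangle-free graph with $m\ge1$ edges. Suppose that, for all positive integers $b_e$, every generic planar set of $\sum_e b_e$ points has a block system for $G$ with $|B_e|=b_e$. Then $\Tv(G,d)\le(d+1)m+1$ for all $d\ge2$.
\end{lemma}

\begin{proof}
Let $S\subset\R^d$ be in general position, with $|S|\ge(d+1)m+1$. No three points of $S$ are collinear, so some linear map $\varphi\colon\R^d\to\R^2$ sends $S$ bijectively to a generic set: the entries of $\varphi$ need only avoid the zeros of finitely many nonzero polynomials.

List the edges as $e_1,\dots,e_m$, so that each edge after the first shares a node with an earlier one. Take a block system on $\varphi(S)$ with $|B_{e_i}|=d+1$ for $i\ge2$, and hence $|B_{e_1}|\ge d+2$. Sets whose images have disjoint convex hulls have disjoint convex hulls themselves, so we may regard this as a block system on $S$.

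We color the blocks in order, using the nodes as colors. Split $B_{e_1}$ by Radon's lemma, and color the two parts with the two ends of $e_1$. For $i\ge2$ write $e_i=uv$, where $u$ lies on an earlier edge, and pick a point $p$ that already has color $u$. Split the $d+2$ points of $B_{e_i}\cup\{p\}$ by Radon's lemma. Give color $u$ to the part containing $p$, and color $v$ to the other part.

Now all of $S$ is colored, every color occurs, and the classes of adjacent nodes have intersecting convex hulls. The class of each node $v$ lies in $U_v$, so the classes of non-adjacent nodes have disjoint convex hulls. Thus the $1$-skeleton of the nerve is $G$. Since $G$ has no triangle, the nerve has no other faces.
\end{proof}

All our block systems come from the following cut.

\begin{lemma}\label{cut}
Let $A$ be an initial segment of a generic set $X$, and let $0\le s\le|A|$ and $0\le t\le|X\setminus A|$ be integers. Then some line missing $X$ has exactly $s$ points of $A$ and exactly $t$ points of $X\setminus A$ on one of its sides.
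\end{lemma}

\begin{proof}
Put $k=s+t$. For $\theta\in[0,\pi]$, order the points $(x,y)\in X$ by increasing value of $x\cos\theta+y\sin\theta$. Ties occur for only finitely many $\theta$, and not for $0$ or $\pi$. When there is no tie, a line missing $X$ cuts off the first $k$ points. Let $f(\theta)$ be the number of these that lie in $A$. Then
\[
f(0)=\min(k,|A|)\ge s,\qquad f(\pi)=\max(0,k-|X\setminus A|)\le s.
\]
No three points are collinear, so as $\theta$ passes a tie the order changes by swapping disjoint pairs of neighbors. Only a swap of positions $k$ and $k+1$ can affect $f$, and it changes $f$ by at most one. Hence $f$ takes the value $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} (A)}

The case $n=1$ is trivial. For $n\geq 2$, part (A) follows from Lemma~\ref{reduction} and the next statement.

\begin{theorem}\label{trees}
Let $T$ be a tree with root $r$ and a positive integer $b_e$ on each edge. Every generic set $X$ of $\sum_e b_e$ points has a block system for $T$ with $|B_e|=b_e$ in which $U_r$ is an initial segment of $X$.
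\end{theorem}

\begin{proof}
We use induction on the number of edges. If there are none, then $X$ is empty and there is nothing to prove. Otherwise delete an edge $e=rc$. This leaves a tree $T'$ rooted at $c$ and a tree $T''$ rooted at $r$.

Let $A$ be the initial segment of $X$ with $\sum_{g\ni r}b_g$ points, and put $t=\sum_{g\in E(T')}b_g$. We have $b_e\le|A|$, and also $t\le|X\setminus A|$, since no edge of $T'$ contains $r$. By Lemma~\ref{cut}, some line $\ell$ has exactly $b_e$ points of $A$ and $t$ points of $X\setminus A$ on one side. Call these two sets $B_e$ and $X'$, and let $X''$ be the set of points on the other side (Figure~\ref{step}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!15] (0,0) rectangle (2.4,2.8);
\draw[dashed] (2.4,0)--(2.4,2.8);
\draw[thick] (0,1.1)--(7.5,1.8) node[right]{$\ell$};
\node at (1.2,2.05){$B_e$};
\node at (1.2,0.55){$A\cap X''$};
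\node at (5,2.25){$X'$};
\node at (5,0.7){$X''\setminus A$};
\end{tikzpicture}
\caption{The induction step. The shaded region holds $A=U_r$.}\label{step}
\end{figure}

Apply the induction hypothesis to $T'$ on $X'$ and to $T''$ on $X''$. The resulting blocks, together with $B_e$, partition $X$ and have the required sizes. Adding $B_e$ enlarges $U_r$ and $U_c$ and changes no other $U_v$.

The blocks of $T''$ at $r$ make up the initial segment of $X''$ with $|A|-b_e$ points, which is $A\cap X''$. So $U_r=A$ is an initial segment of $X$. The blocks of $T'$ at $c$ make up an initial segment of $X'$, and $B_e$ lies to the left of $X'$. So $U_c$ is an initial segment of $B_e\cup X'$.

Let $u,v$ be distinct and non-adjacent. Then $U_u$ and $U_v$ share no block, so they are disjoint sets. If one of $u,v$ is $r$, a vertical line separates these sets. If neither is $r$, there are three cases.
\begin{itemize}
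\item One node is in $T'$ and the other is in $T''$. Then $\ell$ separates the sets.
\item Both nodes are in $T'$ and one of them is $c$. Then both sets lie in $B_e\cup X'$, and a vertical line separates them.
\item Both nodes are in the same subtree and neither is its root. Then the convex hulls are disjoint by induction.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{main} (B)}

For $n\ge4$ the cycle $C_n$ is triangle-free, so part (B) follows from Lemma~\ref{reduction} and the next statement.

\begin{theorem}\label{cycles}
Let $n\ge4$, and put a positive integer $b_e$ on each edge of $C_n$. Every generic set $X$ of $\sum_e b_e$ points has a block system for $C_n$ with $|B_e|=b_e$.
\end{theorem}

\begin{proof}
Divide the edges into four consecutive nonempty paths, and let $m_1,\dots,m_4$ be the sums of the $b_e$ along them. Draw a vertical line missing $X$ with $m_1+m_2$ points to its left. Lemma~\ref{cut} gives a second line that cuts off $m_1$ of the points on the left and $m_4$ of those on the right. All four regions are occupied, so the lines cross at a point $o$, and their open quadrants contain $m_1,m_2,m_3,m_4$ points in cyclic order. After a small translation of the lines, $o$ lies on no line through two points of $X$.

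Turn a ray once around $o$, through the quadrants in this order. Hand out the points, as the ray meets them, to the successive edges of the four paths, giving $b_e$ points to the edge $e$. Each block lies in one quadrant, and cyclically consecutive blocks lie in the same quadrant or in neighboring ones. Hence each $U_v$ is a run of cyclically consecutive points, swept out in an angle less than $\pi$. The sector swept out, with its two bounding rays but without the apex $o$, is therefore convex and contains $\conv(U_v)$. Non-adjacent nodes have disjoint runs, and so they have disjoint sectors.
\end{proof}

\section{Final remarks and open problems}

The proof uses general position only to exclude three collinear points, so Theorem~\ref{main} holds under that weaker assumption. Two questions remain.
\begin{enumerate}
\item Theorem~\ref{main} and Lemma~\ref{lower} show that $\Tv(T_n,d)$ has order $dn$. How does its exact value depend on the tree? The upper bound is not always attained: in the plane, \cite{DHOY} gives the value $2n$ for stars and the value $9$ for the path on four nodes.
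\item Which other graphs satisfy the hypothesis of Lemma~\ref{reduction}? Does every connected triangle-free outerplanar graph do so?
\end{enumerate}

\section{Appendix: Proofs of the two side lemmas}

\begin{proof}[Proof of Lemma~\ref{lower}]
We use the classical neighborliness of the moment curve $(t,t^2,\dots,t^d)$. Any finite set $S$ on this curve is in general position. Suppose that a color class consists of the points with parameters $t_1,\dots,t_k$, where $2k\le d$. The polynomial $\prod_i(t-t_i)^2$ is the restriction to the curve of an affine function, which vanishes on this class and is positive on the rest of $S$. So the class is an isolated node of the nerve. In a partition of $S$ with nerve $G$, each of the $n$ classes therefore has at least $\lfloor d/2\rfloor+1$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{triangle}]
Put $k=d+2$, and let $S$ be in general position with $|S|\ge6k$. Project $S$ to a generic planar set $X$, as in Lemma~\ref{reduction}. As in Theorem~\ref{cycles}, find quadrants containing at least $2k,k,2k,k$ points in cyclic order, whose center $o$ lies on no line through two points of $X$. Draw a third line through $o$, missing $X$, that splits the first quadrant into two sectors with at least $k$ points each. One of the two parts of the opposite quadrant also has at least $k$ points. Hence the six open sectors can be labeled $W_1,\dots,W_6$ in cyclic order so that each of $W_1,W_3,W_5$ has at least $k$ points.

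Use as colors the three open half-planes that contain $W_1\cup W_2\cup W_3$, $W_3\cup W_4\cup W_5$, and $W_5\cup W_6\cup W_1$. They have no common point. Color each point of $S$ over $W_2$, $W_4$, or $W_6$ by the unique half-plane containing its sector. For each of $W_1,W_3,W_5$, split the points of $S$ over it by Radon's lemma, and color the two parts by the two half-planes containing that sector. The convex hulls of the three classes meet in pairs. Each projects into its own half-plane, so no point lies in all three.
\end{proof}

\end{document}
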